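\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Smooth and singular Grassmannians of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin and Reineke state that their Grassmannians of sub-bimodules are smooth
compactifications of representation spaces for all acyclic quivers without
parallel paths. We show that this is false: smoothness fails in type $D_4$ and
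density fails in type $\widetilde D_4$. We determine exactly when the statement
holds, and prove it in all these cases by a short linear algebra argument. In
the smooth case we also recover the cellular decomposition and, with a corrected
sign, the recursion for the motives.
\end{abstract}

\maketitle

\section{Introduction}

Escobar's brick manifolds \cite{E16} are smooth fibers of Bott--Samelson maps.
Labelle \cite{L25} introduced a wider class of smooth varieties in type $A$ in
connection with Toda eigenfunctions. Feigin and Reineke \cite{FR} recognized
these as Grassmannians of bimodules over a path algebra, and extended the
definition to other quivers. We begin by recalling their construction.

Let $Q$ be a finite acyclic quiver without parallel paths. Let $V_i$,
$i\in Q_0$, be vector spaces of dimensions $d_i$ over an algebraically closed
field $k$. For a path $\om$ with target $t(\om)$ put
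$M_\om=\bigoplus_{p\in\om}V_p$, the sum being over the vertices of $\om$.
The Grassmannian $X(V_*)$ parametrizes collections of subspaces
\[
U_\om\subset M_\om,\qquad \operatorname{codim}U_\om=d_{t(\om)},
\]
such that $U_\sigma\subset U_\om$ whenever $\sigma$ is a subpath of $\om$.
It is projective and carries an action of $G_\bd=\prod_i\GL(V_i)$.

The main theorem of Feigin and Reineke \cite[Theorem 1]{FR} asserts that
$X(V_*)$ is always a smooth $G_\bd$-equivariant compactification of the
representation space
$R_\bd(Q)=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j)$.\footnote{All statements and
numbers quoted from \cite{FR} refer to the arXiv version. We have not compared
it with the journal text.}
\emph{In this generality the assertion is false, so it cannot be proved as
stated.} For the $D_4$ quiver of \cite[Section 4.3]{FR} with all $d_i=1$, an
open subset of $X(V_*)$ is the quadric cone $t_1y_1=t_2y_2$ in $\mathbb A^4$.
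For an orientation of $\widetilde D_4$, the space $R_\bd(Q)$ is not even dense.

We prove the assertion for every pair $(Q,\bd)$ for which it is true. Call a
vertex a \emph{fork} if it is neither a source nor a sink and meets at least
three arrows. For example, quivers of type $A$ and quivers with alternating
orientation have no forks. Let $Q_\bd$ be the full subquiver on the vertices
with $d_i>0$.

\begin{theoremA}\label{thm:main}
Let $Q$ be an acyclic quiver without parallel paths. Then $R_\bd(Q)$ embeds
$G_\bd$-equivariantly into $X(V_*)$ as an open subset.
\begin{enumerate}
\item If $Q_\bd$ has no forks, then $X(V_*)$ is smooth and irreducible. Hence it
is a smooth $G_\bd$-equivariant compactification of $R_\bd(Q)$.
\item If $Q_\bd$ has a fork, then $X(V_*)$ and the closure of $R_\bd(Q)$ in it
are both singular, even with their reduced structures.
\end{enumerate}
\end{theoremA}

The idea for (1) is to choose bases in the quotients $M_\om/U_\om$ and to pick
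the maps between these quotients \emph{starting from the longest paths}. At each
step the commutativity relations are then linear equations in the new maps, and
in the absence of forks no two equations share an unknown. The result is a tower
of open subsets of vector bundles, which is smooth and irreducible. The argument
uses no homological algebra and no transversality theorem, and it works in any
characteristic.

The proof of \cite[Theorem 2]{FR} depends on the same faulty step as the proof
of smoothness (see Remark \ref{rem:gap}). Our argument gives the following
version of it.

\begin{theoremA}\label{thm:second}
Assume in addition that $Q$ has no forks. Then $X(V_*)$ is a disjoint union of
affine cells, one for each torus fixed point, and its motive satisfies the
recursion \eqref{eq:recursion}.
\end{theoremA}

We do not decide whether a cellular decomposition exists when there are forks.

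Let us indicate what is taken from earlier work. For the equioriented quiver of
type $A$, smoothness is due to Labelle \cite[Section 6]{L25}, who works with an
auxiliary iterated Grassmann bundle, in the spirit of \cite{E16}. Towers of
Grassmann bundles are also used for related quiver Grassmannians in
\cite[Proposition 3.7]{LMV}. The approach of \cite{FR} is to compute
${\rm Ext}$ groups of bimodules and apply a modification of
\cite[Proposition 7.1]{CFR13}. The embedding of $R_\bd(Q)$ by graphs is taken
from \cite[Section 8]{FR}. Passing to bases of the quotients is the framed
moduli description of \cite{R08,Fe10} and \cite[Section 7]{FR}, and the plan of
the proof of Theorem \ref{thm:second} is also that of \cite[Section 7]{FR}.
Our contributions are the descending induction, the counterexamples and the
criterion in Theorem \ref{thm:main}. No result of \cite{FR} or \cite{L25} is
used in the proofs.

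In section \ref{sec:setup} we fix notation, and in section \ref{sec:examples} we
compute the counterexamples. Section \ref{sec:open} contains the open embedding
and section \ref{sec:smooth} completes the proof of Theorem \ref{thm:main}.
Theorem \ref{thm:second} is proved in section \ref{sec:motives}.

\section{Grassmannians of sub-bimodules}\label{sec:setup}

Throughout, $Q$ is acyclic and has no parallel paths. We write $|\om|$ for the
length of a path, and identify the paths of length zero with the vertices.

Let $A=kQ$ and $M(V_*)=\bigoplus_p Ae_p\otimes V_p\otimes e_pA$. The component
$e_iM(V_*)e_j$ equals $M_\om$ if $\om$ is a path from $j$ to $i$, and is zero if
there is no such path. The arrows act by inclusions of direct summands. Thus a
sub-bimodule is a collection $U=(U_\om\subset M_\om)$ with
$U_\sigma\subset U_\om$ for all subpaths $\sigma$ of $\om$.

For a vector $\bg=(g_\om)$ of nonnegative integers, let $X_\bg$ be the scheme of
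sub-bimodules with $\operatorname{codim}U_\om=g_\om$. It is closed in a product
of Grassmannians. The Grassmannian of \cite{FR} is
\[
X=X(V_*)=X_\bff,\qquad f_\om=d_{t(\om)}.
\]
It contains the $G_\bd$-stable open subset
\[
X^\circ=X^\circ(V_*)=\{U\in X:\ U_\om\oplus V_{t(\om)}=M_\om
\text{ for all }\om\}.
\]
The bijections constructed below make sense over any commutative $k$-algebra,
with direct summands in place of subspaces. They are therefore isomorphisms of
schemes.

We first show that the vertices with $d_i=0$ can be deleted.

\begin{lem}\label{lem:support}
Restriction to the paths of $Q_\bd$ identifies $X$ and $X^\circ$,
$G_\bd$-equivariantly, with the corresponding schemes for $Q_\bd$.
\end{lem}

\begin{proof}
Let $\bar\om$ be the longest final subpath of $\om$ lying in $Q_\bd$ (possibly
empty), and let $K_\om$ be the sum of the $V_p$ over the other vertices of
$\om$. Then $M_\om=K_\om\oplus M_{\bar\om}$. Either $K_\om=0$, or $K_\om=M_\tau$
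for a subpath $\tau$ with $f_\tau=0$. So every $U\in X$ satisfies
$K_\om\subset U_\om$, and comparing codimensions gives
\[
U_\om=K_\om\oplus U_{\bar\om}.
\]
Conversely, this formula extends any point of the Grassmannian for $Q_\bd$ to a
point of $X$. Indeed, if $\sigma$ is a subpath of $\om$, then
$K_\sigma\subset K_\om$, and either $M_{\bar\sigma}\subset K_\om$ or
$\bar\sigma$ is a subpath of $\bar\om$. The formula is equivariant and respects
the condition defining $X^\circ$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Stars}
Let $Q$ have a central vertex $0$, arrows $i\to0$ for $i\in I$, and arrows
$0\to j$ for $j\in J$. Let each $V_p$ be a line with basis vector $v_p$. A point
of $X$ consists of lines $U_{i0}\subset V_i\oplus V_0$ and
$U_{0j}\subset V_0\oplus V_j$, together with planes
$U_{i0j}\subset V_i\oplus V_0\oplus V_j$ containing $U_{i0}$ and $U_{0j}$.
Consider the open subset $\Omega\subset X$ on which
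\[
U_{i0}=\langle v_0+x_iv_i\rangle,\qquad U_{0j}=\langle v_0+y_jv_j\rangle
\]
for some scalars $x_i,y_j$. The plane $U_{i0j}$ is the kernel of a nonzero
linear form $\lambda$. Put $s_{ij}=\lambda(v_i)$ and $t_{ij}=\lambda(v_j)$. The
two inclusions say that $-\lambda(v_0)=s_{ij}x_i=t_{ij}y_j$. Hence
\begin{equation}\label{eq:star}
\Omega\simeq\bigl\{(x,y,[s:t])\in
\mathbb A^I\times\mathbb A^J\times(\mathbb P^1)^{I\times J}:\
s_{ij}x_i=t_{ij}y_j\text{ for all }i,j\bigr\}.
\end{equation}
A point of $\Omega$ lies in $X^\circ$ if and only if all $x_i$ and all $t_{ij}$
are nonzero.

\subsection{Type $D_4$: a singular point}\label{ss:D4}
Let $|I|=1$ and $|J|=2$; this is the quiver of \cite[Section 4.3]{FR}. In the
chart where all $s_{ij}=1$, the equations \eqref{eq:star} read
$x=t_1y_1=t_2y_2$. So $X$ has an open subset isomorphic to
\[
C=\{t_1y_1=t_2y_2\}\subset\mathbb A^4,
\]
which is reduced, irreducible, and singular at the origin. For $|I|=2$ and
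$|J|=1$, the chart where all $t_{ij}=1$ is given by $y=s_1x_1=s_2x_2$, and it is
again isomorphic to $C$. In both cases $C\cap X^\circ$ is nonempty, hence dense
in $C$.

\subsection{Type $\widetilde D_4$: an extra component}
Let $|I|=|J|=2$. The locus $x=y=0$ in \eqref{eq:star} is $(\mathbb P^1)^4$ and
does not meet $X^\circ$. By Proposition \ref{prop:open} below,
$X^\circ\simeq R_\bd(Q)=\mathbb A^4$, so the boundary of $X^\circ$ in its
closure has dimension at most three. Thus $R_\bd(Q)$ is not dense and $X$ is
reducible. This contradicts \cite[Theorem 5.1]{FR} and the irreducibility
conjecture of \cite[Section 8]{FR}.

\begin{rem}\label{rem:gap}
The proof of \cite[Theorem 6.1]{FR} uses the claim that
${\rm Ext}^2(S_i\otimes S_j,P_r\otimes P_r)=0$ for all vertices $r$ whenever
there is a path from $j$ to $i$. Take the quiver with arrows $1\to2$, $2\to3$,
$2\to4$, and let $i=j=2$, $r=1$. The right exact sequence given there presents
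this group as the cokernel of a map $k\to k^2$, so it is not zero.

As an independent check, consider the quiver $1\rightrightarrows2\to3$ with
$\bd=(1,1,1)$, treated at the end of \cite{FR}. It leads to the same incidence
conditions as our star with $|I|=2$, $|J|=1$. That variety is found there to be
singular, with Poincar\'e polynomial $1+5q+6q^2+q^3$.
\end{rem}

\section{The open embedding}\label{sec:open}

In this section forks are allowed.

\begin{prop}\label{prop:open}
There is a $G_\bd$-equivariant isomorphism $R_\bd(Q)\simeq X^\circ$.
\end{prop}

\begin{proof}
For $\varphi=(\varphi_\alpha)\in R_\bd(Q)$, let $U_\om(\varphi)\subset M_\om$ be
the sum of the graphs $\{v+\varphi_\alpha(v)\}$ over the arrows $\alpha$ of
$\om$. By triangularity, $U_\om(\varphi)$ is a complement to $V_{t(\om)}$. So
$U(\varphi)\in X^\circ$, and the map $\varphi\mapsto U(\varphi)$ is clearly
equivariant.

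Conversely, let $U\in X^\circ$. For an arrow $\alpha:i\to j$, the space
$U_\alpha$ is a complement to $V_j$ in $V_i\oplus V_j$, hence the graph of a
unique map $\varphi_\alpha$. Then $U_\om\supset U_\om(\varphi)$ for all $\om$.
Both spaces are complements to $V_{t(\om)}$, so they are equal.
\end{proof}

\section{Smoothness}\label{sec:smooth}

\subsection{Quivers without forks}
For $|\om|\ge1$, let $\om'$ be $\om$ without its last arrow, and let $\om''$ be
$\om$ without its first arrow. For $|\om|\ge2$, let
$\om^\circ=(\om')''=(\om'')'$. Then $M_\om=M_{\om'}+M_{\om''}$. The intersection
of the two summands is $M_{\om^\circ}$ if $|\om|\ge2$, and is zero if $|\om|=1$.

We treat an arbitrary vector $\bg$, since this takes no extra work. Fix spaces
$W_\om$ of dimensions $g_\om$. Let $\widetilde X_\bg$ be the scheme of
collections of surjections $\pi_\om:M_\om\to W_\om$ whose kernels form a
sub-bimodule. It is the bundle of bases of the tautological quotients on
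$X_\bg$. Hence $\widetilde X_\bg\to X_\bg$ is Zariski locally trivial with fiber
$\GL_\bg=\prod_\om\GL(W_\om)$.

\begin{lem}\label{lem:frames}
The scheme $\widetilde X_\bg$ is isomorphic to the scheme of collections of
surjective linear maps
\[
F_i:V_i\to W_i\quad(i\in Q_0),\qquad
(a_\om,b_\om):W_{\om'}\oplus W_{\om''}\to W_\om\quad(|\om|\ge1)
\]
satisfying
\begin{equation}\label{eq:comm}
a_\om b_{\om'}=b_\om a_{\om''}\qquad(|\om|\ge2).
\end{equation}
\end{lem}

\begin{proof}
The correspondence is given by
\begin{equation}\label{eq:pi}
\pi_i=F_i,\qquad \pi_\om|_{M_{\om'}}=a_\om\pi_{\om'},\qquad
\pi_\om|_{M_{\om''}}=b_\om\pi_{\om''}.
\end{equation}
Given $\pi$, there are unique such $a_\om$ and $b_\om$, because the kernels are
nested. They are jointly surjective since $M_\om=M_{\om'}+M_{\om''}$. Both sides
of \eqref{eq:comm} are induced by the inclusion $M_{\om^\circ}\subset M_\om$, so
they are equal.

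Conversely, given $(F,a,b)$, the formulas \eqref{eq:pi} define $\pi_\om$ by
induction on $|\om|$: by \eqref{eq:comm}, the two prescriptions agree on
$M_{\om'}\cap M_{\om''}$. The maps $\pi_\om$ are surjective, again by induction,
and their kernels are nested.
\end{proof}

\begin{thm}\label{thm:smooth}
If $Q$ has no forks, then every nonempty $X_\bg$ is smooth and irreducible.
\end{thm}

\begin{proof}
For $\ell\ge1$, let $Y_\ell$ be the scheme of collections of surjections
$(a_\om,b_\om)$, $|\om|\ge\ell$, which satisfy \eqref{eq:comm} for
$|\om|\ge\ell+1$. For large $\ell$ it is a point. Over $Y_{\ell+1}$ consider the
map of trivial vector bundles
\begin{gather*}
\Phi:\bigoplus_{|\sigma|=\ell}\Hom(W_{\sigma'}\oplus W_{\sigma''},W_\sigma)
\longrightarrow\bigoplus_{|\om|=\ell+1}\Hom(W_{\om^\circ},W_\om),\\
(a_\sigma,b_\sigma)_\sigma\longmapsto(a_\om b_{\om'}-b_\om a_{\om''})_\om.
\end{gather*}
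By definition, $Y_\ell$ is the open subscheme of $\ker\Phi$ on which all the
$(a_\sigma,b_\sigma)$ are surjective.

The $\om$-component of $\Phi$ involves only the unknowns $b_{\om'}$ and
$a_{\om''}$. It is surjective, because every map $W_{\om^\circ}\to W_\om$ lifts
through the surjection $(a_\om,-b_\om)$. Since there are no forks, a path of
length $\ell\ge1$ can be prolonged by an arrow in at most one way at each end.
So $\om$ is determined by $\om'$, and also by $\om''$. Different components of
$\Phi$ therefore involve disjoint sets of unknowns, and $\Phi$ is surjective.

Thus $Y_\ell$ is open in a vector bundle over $Y_{\ell+1}$. By Lemma
\ref{lem:frames}, $\widetilde X_\bg$ is open in
$Y_1\times\bigoplus_i\Hom(V_i,W_i)$. By descending induction these schemes are
smooth and irreducible, and hence so is $X_\bg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
By Lemma \ref{lem:support} we may assume $Q=Q_\bd$. By Proposition
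\ref{prop:open}, $R_\bd(Q)$ is a nonempty $G_\bd$-stable open subset of the
projective scheme $X$. By Theorem \ref{thm:smooth}, $X$ is smooth and
irreducible, so this subset is dense.
\end{proof}

\subsection{Quivers with a fork}
We reduce to the $D_4$ example by the standard device of taking fixed points.
We use the following fact \cite{I72}, \cite[Proposition A.8.10]{CGP}: if $\Gm$
acts on a smooth separated $k$-scheme of finite type, then the fixed point
scheme is smooth.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
Choose three arrows of $Q_\bd$ at a fork, not all incoming and not all outgoing.
Since $Q$ has no oriented cycles and no parallel paths, they have four distinct
endpoints, and there are no further arrows between these. So they form a full
subquiver, which is one of the two stars of section \ref{ss:D4}.

Write $V_p=L_p\oplus V'_p$, where $L_p$ is a line at these four vertices and
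zero elsewhere. Let $\Gm\subset G_\bd$ scale the $L_p$ and fix the $V'_p$. A
sub-bimodule is fixed if and only if it is the direct sum of a sub-bimodule of
$M(L_*)$ and a sub-bimodule of $M(V'_*)$. The dimensions of the two summands are
locally constant on the fixed locus. So $X(L_*)\times X(V'_*)$ is open and
closed in $X^{\Gm}$.

By Lemma \ref{lem:support}, section \ref{ss:D4} and Proposition \ref{prop:open},
this product has an open subset
\[
C\times X^\circ(V'_*)\simeq C\times\mathbb A^n
\]
for some $n\ge 0$. This subset lies in the closure of $X^\circ(V_*)$, because
$C\cap X^\circ(L_*)$ is dense in $C$ and
$X^\circ(L_*)\times X^\circ(V'_*)\subset X^\circ(V_*)$.

Now let $Z$ be either $X$ or the closure of $X^\circ$, with the reduced
structure. Then $(Z^{\Gm})_{\rm red}$ contains the singular variety
$C\times\mathbb A^n$ as an open subset. So $Z^{\Gm}$ is not smooth, and hence
neither is $Z$.
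\end{proof}

\begin{rem}
If $Q$ has no forks, every path of positive length lies in a unique maximal
path. Then $X$ is the product of the Grassmannians attached to the maximal
paths. Theorem \ref{thm:main} thus shows that the smooth varieties $X(V_*)$ are
exactly the products of Labelle's varieties.
\end{rem}

\section{Cells and motives}\label{sec:motives}

Here we prove Theorem \ref{thm:second}, so $Q$ has no forks. Nothing in this
section is needed for Theorem \ref{thm:main}.

\subsection{Cells}
Choose bases of the $V_i$, and let $T\subset G_\bd$ be the diagonal torus. Take
$\Gm\subset T$ acting on $\bigoplus_iV_i$ with pairwise distinct weights. A
point of $X_\bg$ is fixed by $\Gm$ if and only if every $U_\om$ is a coordinate
subspace, that is, if and only if it is fixed by $T$. There are finitely many
such points. By Bia{\l}ynicki-Birula \cite{BB73}, a smooth projective
$\Gm$-variety with finitely many fixed points is a disjoint union of locally
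closed affine spaces, one for each fixed point. By Theorem \ref{thm:smooth},
this applies to every nonempty $X_\bg$, and in particular to $X$.

\subsection{The recursion}
Let $\mathcal R_\bg$ be the variety of all collections $(a,b)$, surjective or
not, which satisfy \eqref{eq:comm}. Put $\bh\cdot\bg=\sum_\om h_\om g_\om$ and
\[
\langle\bh,\bg\rangle=\bh\cdot\bg-\sum_{|\om|\ge1}(h_{\om'}+h_{\om''})g_\om
+\sum_{|\om|\ge2}h_{\om^\circ}g_\om .
\]
Classes are taken in the Grothendieck ring of $k$-varieties, with
$\LL=[\mathbb A^1]$ and all $\LL^m-1$, $m\ge1$, inverted.

\begin{prop}
If $Q$ has no forks, then
\begin{equation}\label{eq:recursion}
\LL^{\sum_id_i^2}\,\frac{[\mathcal R_\bff]}{[\GL_\bff]}=
\sum_{\bg\le\bff}\LL^{-\langle\bff-\bg,\bg\rangle}\,[X_\bg]\,
\frac{[\mathcal R_{\bff-\bg}]}{[\GL_{\bff-\bg}]}.
\end{equation}
\end{prop}

\begin{proof}
Take $\dim W_\om=f_\om$. The triples $(F,a,b)$ with $(a,b)\in\mathcal R_\bff$
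and $F$ arbitrary form a variety of class $\LL^{\sum d_i^2}[\mathcal R_\bff]$.
Each triple defines maps $\pi_\om$ by \eqref{eq:pi}. Stratify by the dimension
vector $\bg$ of the images $N_\om=\operatorname{im}\pi_\om$, and put
$\bh=\bff-\bg$. The stratum is Zariski locally trivial over the product of
Grassmannians parametrizing the $N_\om\subset W_\om$. This product has class
\[
\LL^{-\bh\cdot\bg}\,[\GL_\bff]\big/\bigl([\GL_\bg][\GL_\bh]\bigr).
\]
To describe the fiber, fix decompositions $W_\om=N_\om\oplus H_\om$ and write
\[
a_\om=\begin{pmatrix}a^N_\om&u_\om\\0&a^H_\om\end{pmatrix},\qquad
b_\om=\begin{pmatrix}b^N_\om&v_\om\\0&b^H_\om\end{pmatrix}.
\]
The conditions are that $(F,a^N,b^N)\in\widetilde X_\bg$, that
$(a^H,b^H)\in\mathcal R_\bh$, and that
\[
a^N_\om v_{\om'}-b^N_\om u_{\om''}=v_\om a^H_{\om''}-u_\om b^H_{\om'}
\qquad(|\om|\ge2).
\]
These equations are linear in $(u,v)$. For $|\om|=\ell+1$, their right hand
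sides involve only unknowns of length $\ell+1$. Their left hand sides form a
surjective function of the unknowns of length $\ell$, exactly as $\Phi$ did in
the proof of Theorem \ref{thm:smooth}. So the system is block triangular and has
full rank everywhere. The fiber is therefore a vector bundle of rank
$\bh\cdot\bg-\langle\bh,\bg\rangle$ over
$\widetilde X_\bg\times\mathcal R_\bh$.

Since $[\widetilde X_\bg]=[X_\bg][\GL_\bg]$, the stratum has class
\[
\LL^{-\langle\bh,\bg\rangle}\,[\GL_\bff]\,[X_\bg]\,[\mathcal R_\bh]/[\GL_\bh].
\]
Summing over $\bg$ gives \eqref{eq:recursion}.
\end{proof}

\begin{rem}
In \cite[Theorem 7.4]{FR} the vector $\bff$ is denoted by ${\bf e}$, and the
exponent of $\LL$ on the right has the opposite sign. The case of one vertex
with $d=2$ confirms the sign in \eqref{eq:recursion}. After multiplication by
$[\GL_2]$, the formula becomes the count of $2\times2$ matrices by rank:
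\[
\LL^4=1+(\LL+1)^2(\LL-1)+[\GL_2].
\]
\end{rem}

\begin{thebibliography}{CFR13}

\bibitem[BB73]{BB73}
A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[CFR13]{CFR13}
G.~Cerulli Irelli, E.~Feigin, M.~Reineke, \emph{Desingularization of quiver
Grassmannians for Dynkin quivers}, Adv. Math. \textbf{245} (2013), 182--207.

\bibitem[CGP]{CGP}
B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge University Press, 2015.

\bibitem[E16]{E16}
L.~Escobar, \emph{Brick manifolds and toric varieties of brick polytopes},
Electron. J. Combin. \textbf{23} (2016), no.~2, Paper 2.25.

\bibitem[Fe10]{Fe10}
S.~Fedotov, \emph{Framed moduli and Grassmannians of submodules},
arXiv:1010.4761.

\bibitem[FR]{FR}
E.~Feigin, M.~Reineke, \emph{From brick manifolds to Grassmannians of
bimodules}, arXiv:2510.21319; Pacific J. Math. \textbf{344} (2026), no.~1,
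183--200.

\bibitem[I72]{I72}
B.~Iversen, \emph{A fixed point formula for action of tori on algebraic
varieties}, Invent. Math. \textbf{16} (1972), 229--236.

\bibitem[L25]{L25}
A.~Labelle, \emph{On a specialization of Toda eigenfunctions},
arXiv:2502.10655.

\bibitem[LMV]{LMV}
S.~Lee, J.~Maglione, C.~Voll, \emph{Strong uniformity of integral representation
zeta functions of forest quivers}, arXiv:2612.05568.

\bibitem[R08]{R08}
M.~Reineke, \emph{Framed quiver moduli, cohomology, and quantum groups},
J. Algebra \textbf{320} (2008), 94--115.

\end{thebibliography}

\end{document}
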